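# Upper limits on the rate of strong gravitational-wave bursts for arbitrary source distributions

Claude

*Autonomous unpublished manuscript*

## Abstract

Without a model for the source distribution, the rate of strong gravitational-wave bursts at the Earth has been limited only by the observation time: the first-generation LIGO–Virgo searches gave 1.3 events per year at 90% confidence, however large the amplitude $h$. We prove a limit that falls as $h^{-3}$ for every spatial distribution and luminosity function of steady sources. It rests on one added premise, that our position is typical, and its coverage is averaged over that position. For observers uniform in volume, the exponent is optimal and the coefficient is within a factor of nine of optimal. For standard candles the coefficient is set by the densest sphere packing and becomes exact at high confidence.

We apply the limit to a published search of the third Advanced LIGO run, using a stated model of the detection efficiency. For 153 Hz sine-Gaussian bursts, the rate above $10^{-20}\,\mathrm{Hz}^{-1/2}$ is below $6.0\times10^{-4}$ per year if our position is independent of the sources. If the sources may be correlated with stars in any way, the rate above $10^{-17}\,\mathrm{Hz}^{-1/2}$ is below $5.5\times10^{-4}$ per year.

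## I. Introduction

Stellar collapse, neutron star flares, cosmic strings and unanticipated phenomena may all emit short gravitational-wave (GW) bursts. Such sources could be spread evenly, confined to rare galaxies, or gathered in structures that emit no light. A limit on generic bursts should therefore assume as little about source locations as it does about waveforms.

Null searches have been interpreted in two ways. The first limits the rate at the Earth by $2.3/T$ for strong signals, where $T$ is the observation time. Abadie *et al.* [1] obtained $1.3\ \mathrm{yr}^{-1}$ in this way from 1.74 yr of LIGO and Virgo data, and resonant bars gave limits of the same order near 900 Hz [2,3]. Adding the Hanford–Livingston time of the second and third advanced runs [5,7] would give $0.88\ \mathrm{yr}^{-1}$. Even uninterrupted observation from November 2005 to the present would give only $0.11\ \mathrm{yr}^{-1}$.

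The second interpretation assumes uniformly distributed standard candles and limits their rate density [1]. It has been used for the advanced-detector runs [4–6], most recently the first part of the fourth run [8]. Uniformity implies that the rate above amplitude $h$ scales as $h^{-3}$ [9,10], so the absence of weak bursts tightly limits strong ones. The argument does not apply to clustered sources.

This paper shows that the $h^{-3}$ limit survives without uniformity. If many observers receive strong bursts, their sources must be detectable by their neighbors, and few of those observers can then report a null result. We turn this into a frequentist limit valid for every source distribution.

Zimmermann and Thorne [11] combined the premise that we are not privileged observers with a mass budget to bound burst amplitudes, and Gott [12] derived confidence statements from typicality. Our proof uses a mass-transport argument [13] and the ordering of balls by radius familiar from Vitali's covering lemma. The standard-candle case is related to missing-mass bounds in metric spaces [14] and uses the Caro–Wei argument [15]. These tools are known. To our knowledge, the limit and the accompanying optimality bounds are new.

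Section II specifies the data and the model. Section III derives the limit, Section IV gives numerical values and optimality bounds, and Section V discusses their scope. The Appendices treat the network response, the stellar density and the extremal populations.

## II. Observations and source model

### A. Search data

We use the Hanford–Livingston search of the third advanced run (O3) by Szczepańczyk *et al.* [7], which analyzed $T=206.57$ days. After known binary coalescences were removed, no event reached the threshold false alarm rate of one per century. Our limits concern bursts other than those coalescences.

Amplitudes are root-sum-square strains. Reference [7] tabulates the sensitive volume for a source that produces amplitude $a/r$ at distance $r$:

$$
\mathcal V=4\pi a^3\int_0^\infty s^{-4}\,\bar\epsilon(s)\,ds\equiv\frac{4\pi}{3}\left(\frac{a}{h_V}\right)^3 . \tag{1}
$$

Here $\bar\epsilon(s)$ is the sky-averaged efficiency at amplitude $s$, and the second equality defines an effective threshold $h_V$.

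### B. Source populations

Fix a waveform family. Bursts occur as a steady Poisson process with rate measure $\nu(dy,da)$, where $y$ is the position and $a$ the strength. An observer at $x$ receives amplitude $a/|x-y|$. As in Ref. [1], source orientations are random, so the distribution of $a$ is the same along every line of sight.

The finite measure $\nu$ is otherwise arbitrary. It may contain point sources, filaments or sheets, and its luminosity function may change from place to place.

We neglect redshift, as Eq. (1) does, and let $D<\infty$ be the largest distance at which any source is detectable. Space is a periodic cube of side $L>4D$. No result depends on $L$. We write $B(y,r)$ for a closed ball and $V_r=4\pi r^3/3$.

The quantity to be limited is

$$
S_h(x)=\nu\{(y,a):\ d\le |x-y|\le a/h\}. \tag{2}
$$

This is the rate of bursts with amplitude at least $h$ from sources beyond a chosen distance $d\ge0$.

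### C. Observers

The observer's position is drawn from a probability measure $\mu$. The population $\nu$ may depend on $\mu$ in any way, but not on the outcome of the draw.

Let $\rho_+(x)$ be the supremum of the mean $\mu$-density over balls that contain $x$ and have radius between $d$ and $D$. Let $\rho_-(x)$ be the infimum of the mean density over balls centered on $x$ with radius at most $D$. Define the density contrast

$$
\Delta(x)=\rho_+(x)/\rho_-(x). \tag{3}
$$

It involves no property of the sources except their maximum range. We consider two cases.

* **Volume-typical observer.** Here $\mu$ is uniform, $d=0$ and $\Delta=1$. This describes sources with any clustering, provided that it is unrelated to our location.
* **Star-typical observer.** Here $\mu$ is proportional to stellar mass and $d=10$ pc. Sources may follow stars, avoid them, or occupy only selected galaxies. For the Sun we adopt $\Delta\le10^9$ (Appendix B).

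## III. Method overview

### A. Exposure

Let $\tau(s)$ be a nondecreasing, right-continuous lower bound on the time-integrated efficiency for bursts of amplitude $s$, valid for every sky direction. It vanishes below some positive amplitude. Exposures of disjoint runs add.

Define $n_s(x)=\nu\{|x-y|\le a/s\}$. The expected number of detections satisfies

$$
N(x)\ \ge\ \int n_s(x)\,d\tau(s), \tag{4}
$$

and the probability of a null result is at most $e^{-N(x)}$.

For a target amplitude $h$, set

$$
\lambda_s=\tfrac12\left(\frac hs-3\right)_+,\qquad \Theta(h)=\int\lambda_s^3\,d\tau(s), \tag{5}
$$

where $(\cdot)_+$ is the positive part. We assume $\Theta>0$.

### B. Covering inequality

**Theorem 1.** *For every population $\nu$ and observer measure $\mu$,*

$$
\int\frac{S_h(x)}{\Delta(x)}\,e^{-N(x)}\,\mu(dx)\le\frac{\gamma}{\Theta(h)} \tag{6}
$$

*with $\gamma=1$. If all sources have the same strength, one may take $\gamma=1/e$. If in addition $\mu$ is uniform, one may take $\gamma=\delta/e$, where $\delta=\pi/\sqrt{18}$. Consequently, for $0<\alpha<1$,*

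$$
\Pr\left[\text{null result and } S_h(x)>\frac{\gamma\,\Delta(x)}{\alpha\,\Theta(h)}\right]\le\alpha . \tag{7}
$$

The probability is over the observer's position, the bursts and the detector noise. Equation (7) says that quoting $\gamma\Delta/(\alpha\Theta)$ after a null result gives an upper limit with coverage at least $1-\alpha$.

*Proof.* We first fix $s<h/3$, write $\lambda=\lambda_s$, and show that for every $t>0$

$$
J(s,t)\equiv\int\frac{S_h}{\Delta}\,e^{-tn_s}\,d\mu\le\frac{\gamma}{t\lambda^3}. \tag{8}
$$

Label a source by $\sigma=(y,r)$ with $r=a/h$. Sources with $r<d$ may be discarded, since this leaves $S_h$ unchanged and can only lower $n_s$. Put

$$
B_\sigma=B(y,r),\qquad B^*_\sigma=B\big(y,(\lambda+1)r\big).
$$

A source contributes to $S_h(x)$ only if $x\in B_\sigma$. It contributes to $n_s(x)$ exactly when $|x-y|\le(2\lambda+3)r$.

*Step 1: comparing the two balls.* If $x\in B_\sigma$, then $B(x,\lambda r)\subset B^*_\sigma$. Hence $\mu(B_\sigma)\le\rho_+(x)V_r$ and $\mu(B^*_\sigma)\ge\rho_-(x)\lambda^3V_r$. When $\mu(B_\sigma)>0$, these give $1/\Delta(x)\le\mu(B_\sigma^*)/[\lambda^3\mu(B_\sigma)]$. In all cases, therefore,

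$$
\int_{B_\sigma}\frac{d\mu}{\Delta}\le\frac{\mu(B^*_\sigma)}{\lambda^3}. \tag{9}
$$

*Step 2: overlapping sources are detectable.* Define

$$
W(z,r)=\nu\{\sigma':\ r'\ge r,\ z\in B^*_{\sigma'}\}.
$$

Let $x\in B_\sigma$ and $z\in B^*_\sigma$. Every source $\sigma'$ counted in $W(z,r)$ satisfies

$$
|x-y'|\le r+(\lambda+1)r+(\lambda+1)r'\le(2\lambda+3)r'.
$$

Thus $n_s(x)\ge W(z,r)$. This holds for every $z\in B_\sigma^*$, so averaging over $z$ and using Eq. (9) gives

$$
\int_{B_\sigma}\frac{e^{-tn_s}}{\Delta}\,d\mu\le\frac1{\lambda^3}\int_{B^*_\sigma}e^{-tW(z,r)}\,\mu(dz).
$$

Integrating over sources and exchanging the integrals,

$$
J\le\frac1{\lambda^3}\int\mu(dz)\int_{\{\sigma:\,z\in B^*_\sigma\}}e^{-tW(z,r)}\,\nu(d\sigma). \tag{10}
$$

*Step 3: summing over sources.* Fix $z$ and consider the sources in the inner integral. Those with $W(z,r)\le w$ have radii in an upper interval. For any $r$ in that interval, the sources of radius at least $r$ have total rate $W(z,r)\le w$. The whole interval therefore carries rate at most $w$.

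Since $e^{-tW}=\int_W^\infty te^{-tw}dw$, the inner integral is at most $\int_0^\infty twe^{-tw}dw=1/t$. This proves Eq. (8) with $\gamma=1$. For equal strengths the inner integral is $We^{-tW}\le1/(et)$, which gives $\gamma=1/e$.

*Step 4: equal strengths and uniform $\mu$.* Let $G=2(\lambda+1)r$, and let $m(y)$ be the total rate of sources within $G$ of $y$. For $x\in B(y,r)$ we have $n_s(x)\ge m(y)$. Using $e^{-tm}\le1/(etm)$,

$$
J\le\frac{V_r}{etL^3}\int\frac{\nu(dy)}{m(y)} .
$$

Start the burst process at time zero, and mark each burst that has no predecessor within distance $G$. By the Mecke formula [17], the expected number of marked bursts is

$$
\int\nu(dy)\int_0^\infty e^{-m(y)t'}dt'=\int\frac{\nu(dy)}{m(y)}.
$$

Marked bursts are more than $G$ apart, so they are the centers of a periodic packing of balls of radius $(\lambda+1)r$. Hales' theorem [16] states that no packing of equal balls in three dimensions has density above $\delta$. There are thus at most $\delta L^3/[(\lambda+1)^3V_r]$ marked bursts, which gives $\gamma=\delta/e$.

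*Step 5: combining amplitudes.* The measure $P(ds)=\lambda_s^3\,d\tau(s)/\Theta$ is a probability measure. With $t_s=\Theta/\lambda_s^3$, Eq. (4) gives $N\ge\int t_sn_s\,P(ds)$. Jensen's inequality then gives $e^{-N}\le\int e^{-t_sn_s}P(ds)$.

The left side of Eq. (6) is therefore at most $\int J(s,t_s)P(ds)$, and Eq. (8) bounds this by $\gamma/\Theta$. Equation (7) follows from Markov's inequality applied to $S_h/\Delta$ times the indicator of a null result. ∎

Suppose that the efficiency is independent of direction, so that $\tau=T\bar\epsilon$. Then $\Theta\simeq T(h/h_V)^3/8$ at large $h$, and the 90% limit becomes

$$
S_h\le 80\,\gamma\,\Delta\,\frac{(h_V/h)^3}{T}. \tag{11}
$$

A uniform population gives the same expression with 2.3 in place of $80\gamma\Delta$. For a volume-typical observer, admitting every source distribution thus costs a factor of 35, or 9.5 for standard candles.

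The theorem also covers point sources whose rates vary as independent stationary processes, slowly compared with the run. The rates on any observer's past light cone then have the same joint law as the rates at a fixed time. One applies Eq. (6) to each fixed-time realization and averages.

### C. Detection efficiency

Clustered sources need not appear isotropic, whereas published efficiencies are sky averages. To obtain $\tau$ we make two assumptions about the search:

1. Observing time is spread uniformly in sidereal time.
2. The detection probability is a nondecreasing function of the network signal-to-noise ratio, with a fixed ratio between the two detectors' noise levels.

The second assumption generalizes the usual threshold model [18]. For a circularly polarized burst of amplitude $s$, it makes the detection probability $p(sF)$, where $F$ is the network antenna factor and $p$ is an unspecified nondecreasing, right-continuous function.

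Appendix A proves two facts about $F$. Every celestial direction has $F\ge0.486$ for at least a quarter of the sidereal day, and the sky average satisfies $\langle F^3\rangle\le0.3024$.

The first fact lets us take $\tau(s)=\tfrac14T\,p(0.486\,s)$. Inserting $\bar\epsilon(s)=\langle p(sF)\rangle$ in Eq. (1) gives

$$
h_V^{-3}=\langle F^3\rangle\int s^{-3}dp(s).
$$

Set $v(s)=0.486\,h/s$, and let $\|\cdot\|$ denote the norm of $L^3(dp)$. The second fact gives $\|v\|\ge0.72\,h/h_V$. Because $dp$ has total mass at most one, Minkowski's inequality gives $\|(v-3)_+\|\ge\|v\|-3$. Therefore

$$
\Theta(h)=\frac T{32}\,\|(v-3)_+\|^3\ge\frac{T}{32}\left(0.72\frac h{h_V}-3\right)_+^3 . \tag{12}
$$

For elliptical or linear polarization, the squared network amplitude is its circular value plus a sinusoid in four times the polarization angle. For a uniformly random angle, it is at least the circular value half of the time. Equation (12) then holds with $T/2$ in place of $T$.

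### D. Systematic uncertainties

We increase each $h_V$ by 10% as an allowance for calibration and rounding.

The efficiency assumptions are idealizations. In particular, we assume that very loud signals are not lost to saturation or vetoes. The asymptotic limit of Ref. [1] requires the same extrapolation. Direction-resolved injections would measure $\tau$ directly and could replace Eq. (12) without any change to Theorem 1.

## IV. Results

### A. Upper limits

Theorem 1 with $\gamma=1$ and Eq. (12) give the 90% confidence limit

$$
\boxed{\;S_h\le\frac{320\,\Delta}{T\,(0.72\,h/h_V-3)^3}\;}\qquad(h>4.2\,h_V). \tag{13}
$$

It holds for any luminosity function. Table I evaluates it for four waveforms.

**Table I.** Upper limits on $S_h$ in events per year, rounded upward, for circularly polarized sine-Gaussians. The volumes are the machine-learning Hanford–Livingston values of Ref. [7], in units of $(a/10^{-22}\,\mathrm{Hz}^{-1/2})^3$. Amplitudes are in $\mathrm{Hz}^{-1/2}$, and $h_V$ includes the 10% allowance.

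| $f_0$ [Hz], $Q$ | $\mathcal V$ | $h_V/10^{-22}$ | $\Delta=1$, $h=10^{-20}$ | $\Delta=1$, $h=10^{-19}$ | $\Delta=10^9$, $h=10^{-18}$ | $\Delta=10^9$, $h=10^{-17}$ |
|---|---|---|---|---|---|---|
| 70, 3 | 5.6 | 1.00 | $1.8\times10^{-3}$ | $1.6\times10^{-6}$ | 1.6 | $1.6\times10^{-3}$ |
| 153, 9 | 16 | 0.71 | $6.0\times10^{-4}$ | $5.5\times10^{-7}$ | 0.55 | $5.5\times10^{-4}$ |
| 554, 9 | 6.2 | 0.97 | $1.6\times10^{-3}$ | $1.5\times10^{-6}$ | 1.4 | $1.4\times10^{-3}$ |
| 849, 9 | 3.1 | 1.22 | $3.3\times10^{-3}$ | $2.8\times10^{-6}$ | 2.8 | $2.8\times10^{-3}$ |

At 153 Hz, the limit falls below $1.3\ \mathrm{yr}^{-1}$ for $h\ge1.1\times10^{-21}\,\mathrm{Hz}^{-1/2}$ in the volume-typical case. In the star-typical case it does so for $h\ge7.5\times10^{-19}\,\mathrm{Hz}^{-1/2}$. Reaching $6\times10^{-4}\ \mathrm{yr}^{-1}$ through observation time alone would take about 3800 years.

For standard candles the entries decrease by a further factor of 3.67 in the volume-typical case and 2.71 in the star-typical case. For such sources $S_h/V_{a/h}$ (with $d=0$) is the mean rate density within a distance $a/h$. The theorem therefore also gives a local rate-density limit that remains valid under arbitrary clustering.

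At 153 Hz, a source radiating $M_\odot c^2$ has $a/h_V\approx0.6$ Gpc. Neglecting redshift thus restricts the results to energies of about this size or less. At that energy, the amplitudes $10^{-20}$ and $10^{-17}\,\mathrm{Hz}^{-1/2}$ correspond to distances of 4.5 Mpc and 4.5 kpc.

### B. Optimality

Consider volume-typical observers and an ideal search of duration $T$. It detects exactly the bursts with amplitude at least $s_0$ and has no false alarms. Put $\kappa=h/s_0$. Let $U_*$ be the infimum of the null-result limits that have coverage $1-\alpha$ for all populations and box sizes. Let $U_*^{\rm c}$ be the same quantity for standard candles.

**Theorem 2.** *Let $C=8\delta/e\approx2.18$. As $\kappa\to\infty$,*

$$
\frac{1-\alpha}{\alpha}-o(1)\le T\kappa^3U_*\le\frac8\alpha+o(1), \tag{14}
$$

$$
\left[(C/\alpha)^{1/3}-2\right]^3-o(1)\le T\kappa^3U^{\rm c}_*\le\frac C\alpha+o(1). \tag{15}
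$$

The upper bounds are Theorem 1 with $\Theta=T(\kappa-3)^3/8$. The lower bounds are proved in Appendix C.

The exponent of $h$ is therefore optimal, and the factor $1/\alpha$ cannot be replaced by the Poisson factor $\ln(1/\alpha)$. At 90% confidence the optimal general coefficient lies between 9 and 80. For standard candles, the ratio of the two bounds in Eq. (15) tends to one as $\alpha\to0$.

Some premise about the observer is also necessary. If coverage is required at one prescribed position, a single strong source of rate $U$ near that position gives a null result with probability $e^{-UT}$. No limit below $\ln(1/\alpha)/T$ is then valid.

## V. Summary and discussion

A null burst search limits the rate of strong bursts as $h^{-3}$ for every source distribution, provided that the observer is typical. With O3 data, this lowers the limit of Ref. [1] by more than three orders of magnitude. That gain is reached at $10^{-20}\,\mathrm{Hz}^{-1/2}$ for volume-typical observers and at $10^{-17}\,\mathrm{Hz}^{-1/2}$ for star-typical observers. These values are beyond any limit of the form $2.3/T$ obtainable from existing data. Including the fourth run [8] would lower them further.

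The improvement has three qualifications.

* **Coverage.** It is averaged over observer positions and holds separately for each $h$. It is a weaker guarantee than coverage at a prescribed position, for which $2.3/T$ remains optimal. Within a subclass of observers of weight $f$, the guaranteed error probability is $\alpha/f$.
* **Stellar sources.** They require the star-typical limit, which helps only at very large amplitudes. The Galaxy is far denser than the volume around it, so the absence of extragalactic bursts says little about moderate Galactic ones.
* **Uniform populations.** When uniformity is justified, the published rate-density limits remain stronger. For the same data and $\Delta=1$, Eq. (13) is larger by a factor of about 370 at high amplitude. Theorem 1 accounts for a factor of 35, and the rest comes from our bound on the worst sky direction.

## Appendix A: Network response

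Take detector axes 1 and 2 along the bisectors of the arms and axis 3 vertical. In the long-wavelength limit, for a source in the unit direction $\mathbf n$,

$$
F_{\rm det}^2=F_+^2+F_\times^2=n_3^2+n_1^2n_2^2 .
$$

The moments of the uniform measure on the sphere give

$$
\langle F_{\rm det}^2\rangle=\tfrac13+\tfrac1{15}=\tfrac25,\qquad
\langle F_{\rm det}^4\rangle=\tfrac15+\tfrac2{105}+\tfrac1{105}=\tfrac8{35}.
$$

By the Cauchy–Schwarz inequality, $\langle F_{\rm det}^3\rangle\le(16/175)^{1/2}<0.3024$.

The network factor is $F^2=wF_{\rm H}^2+(1-w)F_{\rm L}^2$, with $0\le w\le1$ fixed by the noise levels. Convexity gives the same bound for $\langle F^3\rangle$.

Let $\mathbf z_{\rm H}$ and $\mathbf z_{\rm L}$ be the zenith directions, and set $\mathbf z=w\mathbf z_{\rm H}+(1-w)\mathbf z_{\rm L}$. Since $F_{\rm det}^2\ge n_3^2$, convexity also gives $F\ge|\mathbf n\cdot\mathbf z|$.

The site latitudes are $46.46^\circ$ and $30.56^\circ$, and the longitudes differ by $28.63^\circ$. The polar component of $\mathbf z$ is thus at least $\sin30.56^\circ>0.508$. Projecting on the Hanford meridian shows that its equatorial component is at least

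$$
\min(\cos46.46^\circ,\ \cos30.56^\circ\cos28.63^\circ)>0.688 .
$$

Because $F$ is even in $\mathbf n$, we may take the declination $\beta\ge0$. For a quarter of the day, the hour angle relative to $\mathbf z$ is within $45^\circ$ of zero. During that time

$$
F\ge0.508\sin\beta+\frac{0.688}{\sqrt2}\cos\beta\ge0.486 .
$$

## Appendix B: Stellar density contrast

For $\rho_+$ we use McMillan's Galactic model [19]. It has solar radius $R_0=8.21$ kpc, stellar mass $5.43\times10^{10}M_\odot$, and disk surface density

$$
\Sigma(R)=\left(896\,e^{-R/2.50\,{\rm kpc}}+183\,e^{-R/3.02\,{\rm kpc}}\right)M_\odot\,{\rm pc}^{-2}.
$$

The two disks have scale heights of 0.3 and 0.9 kpc. Consider a ball of radius $r$ containing the Sun. Densities below are in $M_\odot\,{\rm pc}^{-3}$.

* For $r\ge4.1$ kpc, the entire stellar mass gives a mean density below 0.19. Other galaxies enter only at radii where the mean density is far smaller.
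* For $3\le r<4.1$ kpc, the ball excludes the Galactic center. By central symmetry it holds at most half of the mass, giving less than 0.25.
* For $0.5\le r\le3$ kpc, the disks contribute at most $3\Sigma(R_0-2r)/(4r)$. This is convex in $r$ and below 0.12 at both endpoints. The bulge density at $R\ge2.21$ kpc is below 0.07.
* For $10\ {\rm pc}\le r\le0.5$ kpc, the model density is below 0.1 throughout the ball.

We therefore adopt $\rho_+\le0.25\,M_\odot\,{\rm pc}^{-3}$.

Karachentsev and Telikova [20] measure mean stellar densities of 0.44%, 0.24–0.32% and 0.20–0.24% of the critical density within 11, 40 and 135 Mpc. The density exceeds the cosmic mean at all radii below 11 Mpc. The lowest of these values is $2.9\times10^8M_\odot\,{\rm Mpc}^{-3}$.

We adopt $\rho_-\ge2.5\times10^8M_\odot\,{\rm Mpc}^{-3}$ at all radii, which gives $\Delta\le10^9$. These are astronomical inputs, and Eq. (13) scales linearly with any revision of them.

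## Appendix C: Populations that attain the lower bounds

Write a proposed limit as $U=u/(T\kappa^3)$. Choose $U'>U$ and put $u'=T\kappa^3U'$.

**Arbitrary strengths.** Fix $0<q<\pi/6$ and an integer $K$. For $k=1,\dots,K$, place sources of rate $U'$ on a cubic lattice whose spacing $\ell_k$ divides $L$. Choose their strength so that $r_k=a_k/h$ satisfies $V_{r_k}=q\ell_k^3$. The balls $B_\sigma$ within one level are then disjoint.

Proceeding from $k=1$, delete each source whose detection ball, of radius $\kappa r_k$, meets a surviving ball $B_\sigma$ of an earlier level. Let the ratios $\ell_{k+1}/\ell_k$ tend to zero successively, at fixed $\kappa$. The surviving balls of level $k$ then occupy a volume fraction tending to $q(1-q)^{k-1}$, and they are disjoint from those of other levels.

An observer in such a ball has $S_h>U$ and can detect no source of a later level. Each of the first $k$ levels has at most $q(\kappa+c_q)^3$ sources in range. Here $c_q=\sqrt3\,\ell_k/(2r_k)$ depends only on $q$, and the bound follows by counting lattice cells. The probability that the limit fails can thus be made arbitrarily close to, or larger than,

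$$
\sum_{k=1}^Kq(1-q)^{k-1}\exp\!\left[-kqu'(1+c_q/\kappa)^3\right].
$$

Take $\kappa\to\infty$, $K\to\infty$ and $u'\downarrow u$. The sum tends to

$$
\frac{qe^{-qu}}{1-(1-q)e^{-qu}},
$$

which tends to $1/(1+u)$ as $q\to0$. Any $u<(1-\alpha)/\alpha$ therefore fails for all sufficiently large $\kappa$. This proves Eq. (14).

**Standard candles.** Let $r=a/h$, $R=\kappa r$ and $b=R\,u'^{-1/3}$. Fill balls of radius $b$ with sources at uniform rate density $U'/V_r$. Center these balls on a face-centered cubic lattice with nearest-neighbor distance $R+2b$, in a commensurate box.

An observer within $b-r$ of a center has $S_h=U'>U$ and can detect only sources in the same ball. For this observer $N\le TU'(b/r)^3=1$. The lattice has packing density $\delta$, so such observers occupy a volume fraction $\delta\,[2(b-r)/(R+2b)]^3$.

As $\kappa\to\infty$ and $u'\downarrow u$, the resulting lower bound on the failure probability tends to

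$$
\frac{8\delta}{e\,(u^{1/3}+2)^3}.
$$

Requiring this to be at most $\alpha$ proves Eq. (15). ∎
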